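\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}

\title{The optimal regularity of the superdiffusive limit\\
of elephant random walks with nonlinear reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

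\begin{document}
\maketitle

\begin{abstract}
We consider elephant random walks, in any dimension, whose next step is drawn according to a function $g$ of the frequencies of the past steps. Near an equilibrium of index $a\in(\frac12,1)$, we assume that $g$ is a polynomial plus a remainder of H\"older regularity $\sigma\geq0$ vanishing to order $1+\gamma$. In particular, $g$ need not be continuous. We show that the superdiffusive limit is governed by
$\beta=\sigma-1+2\gamma(1-a)/(2a-1)$.
If $\beta>0$, the limit has a density, which under a global stability condition is H\"older of every order $s<\beta$. No order $s>\beta$ holds in general, and for $\beta<0$ there may be no density. When $g$ is of class $\cC^{1+\alpha}$, the optimal exponent is $\alpha/(2a-1)$. As a special case, the limit of the classical walk has a positive Schwartz density in every dimension.
\end{abstract}

\section{Introduction and main results}

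\paragraph{Context}
The elephant random walk (ERW) was defined on $\mathbb Z$ in \cite{ST} and on $\mathbb Z^d$ in \cite{BL}. At each time it recalls a uniformly chosen earlier step. It repeats that step with probability $p$, and otherwise picks one of the other $2d-1$ directions uniformly. When $a=\frac{2dp-1}{2d-1}$ lies in $(\frac12,1)$, the position $S_n$ satisfies $S_n/n^a\to L$ almost surely.

Gu\'erin, Laulin and Raschel \cite[Thms~1.3 and 1.5]{GLR} used a fixed-point equation to show that, for $d\leq3$, the vector $L$ has a smooth bounded density with support $\R^d$. They reduced the case $d\geq4$ to a conjecture on the support of an urn limit. In dimension one, the density has since been studied through its shape and tails \cite{GLRS} and a local limit theorem \cite{TV}, and it extends to an entire function \cite{Pem}. Densities for related urns are obtained in \cite{CMP,Mai,KS}.

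These works use that the drift is an affine function of the frequencies of the past steps. For a general function, as in the urn of Hill, Lane and Sudderth \cite{HLS} or the generalized ERW of Maulik, Roy and Sadhukhan \cite{MRS}, the limit still exists by stochastic approximation \cite{Zhang,MRS}. However, the branching structure behind the fixed-point equation is lost, and the law of the limit is posed as an open problem in \cite{MRS}. We determine how much regularity of the reinforcement is needed for a density, and how regular that density is.

\paragraph{The model}
Let $m\geq2$, let $\Delta$ be the set of probability vectors in $\R^m$, and put $H=\{h\in\R^m:\sum_lh_l=0\}$. Let $g:\Delta\to\Delta$ be a Borel map. The vector $N_n\in\N^m$ counts the steps of each type up to time $n$. The first step has an arbitrary law, and
\[
\P(N_{n+1}=N_n+e_l\mid N_1,\dots,N_n)=g_l(N_n/n),\qquad 1\leq l\leq m .
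\]
For a walk on $\mathbb Z^d$ we have $m=2d$, and $S_n$ is a linear image of $N_n$. The classical ERW corresponds to $g_l(x)=ax_l+\frac{1-a}{2d}$.

For $s=j+s'$ with $j\in\N$ and $0<s'\leq1$, let $\cC^s$ be the space of functions whose derivatives up to order $j$ are bounded, those of order $j$ being $s'$-H\"older. Thus $\cC^1$ means bounded and Lipschitz. The space $\cC^0$ consists of the bounded Borel functions, with the supremum norm. Our local hypothesis is the following.

\begin{itemize}
\item[(H)] There are an interior point $x^*$ of $\Delta$, a polynomial $P:H\to H$ with $P(0)=0$, and numbers $\gamma>0$ and $\sigma\in[0,1+\gamma]$ such that $g(x^*+x)=x^*+P(x)+r(x)$, where
\begin{equation}\label{eq:H}
\|r(\rho\,\cdot)\|_{\cC^\sigma(\{|x|\leq1\})}=O(\rho^{1+\gamma})\qquad(\rho\to0).
\end{equation}
The largest real part $a$ of the eigenvalues of $A=DP(0)$ lies in $(\frac12,1)$.
\end{itemize}
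Condition \eqref{eq:H} is of two-microlocal type \cite{Jaf}: $\sigma$ measures the smoothness of $r$, and $1+\gamma$ its order of vanishing.

Let $E\subset H$ be the spectral subspace of $A$ for the eigenvalues of real part $a$, and $\Pi$ the spectral projection onto $E$. Complex eigenvalues and Jordan blocks are allowed. On the event $\Omega_*=\{N_n/n\to x^*\}$, the \emph{superdiffusive limit}
\begin{equation}\label{eq:W}
W=\lim_{n\to\infty}n^{-A}\,\Pi(N_n-nx^*)\in E
\end{equation}
exists almost surely; we reprove this below. Some statements also use global stability:
\begin{itemize}
\item[(G)] For all $\rho,K>0$, we have $\P(|N_n/n-x^*|>\rho)=O(n^{-K})$.
\end{itemize}
By Lemma~\ref{lem:G}, (G) follows from the usual downcrossing condition: for some scalar product,
\begin{equation}\label{eq:down}
\sup\{\sca{x-x^*,g(x)-x}:x\in\Delta,\ |x-x^*|\geq\rho\}<0\qquad\text{for all }\rho>0 .
\end{equation}

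\paragraph{Our contributions}
Define
\[
\beta=\sigma-1+\frac{2\gamma(1-a)}{2a-1}.
\]

\begin{thm}\label{thm:main}
Assume {\rm(H)} and $\beta>0$. Then the measure $\P(W\in\cdot\,,\Omega_*)$ has a density $f$ on $E$. Moreover:
\begin{enumerate}
\item[\rm(i)] under {\rm(G)}, $(1+|w|^2)^Kf(w)$ belongs to $\cC^s(E)$ for all $0<s<\beta$ and all $K$;
\item[\rm(ii)] if $E=H$, which always holds for $m=2$, then $f$ is locally of class $\cC^s$ for all $0<s<\beta$, even without {\rm(G)};
\item[\rm(iii)] if all the coordinates of $g$ are positive, then $f$ is locally bounded away from zero on $E$.
\end{enumerate}
\end{thm}

The proof occupies Sections~\ref{sec:local} to~\ref{sec:global}. In Section~\ref{sec:opt} we show that neither the exponent $\beta$ nor the threshold $\beta=0$ can be improved, for any value of the parameters.

\begin{thm}\label{thm:opt}
Let $a\in(\frac12,1)$, $\gamma>0$ and $\sigma\in[0,1+\gamma]$. There is a planar walk, with $g$ positive, satisfying {\rm(H)} and {\rm(G)}, for which $W$ identifies with $\lim S_n/n^a\in\R^2$ and the following holds.
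\begin{enumerate}
\item[\rm(i)] If $\beta>0$, then $f\notin\cC^s$ for every $s>\beta$. When $\sigma=1+\gamma$, such a walk exists already on $\mathbb Z$.
\item[\rm(ii)] If $\beta<0$, then $W$ lies on a fixed line with positive probability, so it has no density.
\end{enumerate}
\end{thm}

The borderline cases $s=\beta$ and $\beta=0$ are not settled here. Proposition~\ref{prop:noG} shows that (G) cannot be replaced by $\P(\Omega_*)=1$ in Theorem~\ref{thm:main}(i).

\paragraph{Some special cases}
\begin{itemize}
\item If $g$ is of class $\cC^{1+\alpha}$ near $x^*$, Taylor's formula gives \eqref{eq:H} with $\sigma=1+\alpha$ and $\gamma=\alpha$. The optimal exponent is then $\beta=\alpha/(2a-1)$.
\item If $g$ is merely measurable and $r(x)=O(|x|^{1+\gamma})$, a density exists as soon as $(1+\gamma)(1-a)>\frac12$. It may fail to exist when $(1+\gamma)(1-a)<\frac12$.
\item The open problem of \cite{MRS} concerns $m=2$, with $g$ differentiable near $x^*$ and twice differentiable at $x^*$. Then \eqref{eq:H} holds with $\sigma=\gamma=1$, so $\beta=\frac{2(1-a)}{2a-1}>0$.
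\end{itemize}
For smooth $g$ we may take $\beta$ arbitrarily large. This yields the statement expected in \cite{GLR} for $d\geq4$.

\begin{cor}\label{cor:classical}
For the classical ERW with $a\in(\frac12,1)$, in any dimension $d$ and for any first step, $W$ and $L$ have everywhere positive Schwartz densities, on $H\simeq\R^{2d-1}$ and on $\R^d$ respectively.
\end{cor}

\begin{proof}
Here $A=aI$, $r=0$, $g$ is positive and \eqref{eq:down} holds. Apply Theorem~\ref{thm:main} for every $\beta$. The vector $L$ is the image of $W$ under a linear surjection, and integration along the fibres preserves both properties.
\end{proof}

\paragraph{The method}
To study the law of $W$ at a given frequency, we regularize the drift from a suitable time on. Comparing a process with a smoother one to obtain Besov regularity is an idea of Fournier and Printems \cite{FP} and of Debussche and Romito \cite{DR}. The gradient estimates are discrete versions of the Bernstein and Bakry--\'Emery methods \cite{BGL}. They show that the conditional characteristic function of the regularized chain varies slowly in the starting point, and also that it oscillates quickly. It must therefore be very small.

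\section{Reduction to a local chain}\label{sec:local}

We fix a small $\eta>0$ and put $\eps=\eta/4$. Finitely many upper bounds on $\eta$ will be used. They depend only on $m,a,\sigma,\gamma$ and on the target exponent $s$. Constants, including those implicit in $\les$, may depend on $g$, on $\eta$ and on orders of derivatives or moments. They never depend on times, positions or frequencies. We write $X\les M^{-\infty}$ when $X\les M^{-K}$ for every $K$.

\subsection{Definition of the local chain}

We equip $H$ with a scalar product for which $\sca{h,Ah}\leq(a+\eps/4)|h|^2$. For $v\in E$ and $u\geq1$,
\begin{equation}\label{eq:power}
u^{-a-\eps}|v|\les|u^{-A}v|\les u^{-a+\eps}|v| .
\end{equation}
A \emph{local drift} is a map $b=b^\circ+r\mathbf 1_{\{|x|\leq\rho_*\}}$ from $H$ to $H$, for some $\rho_*>0$, such that:
\begin{itemize}
\item $b^\circ$ is smooth, compactly supported, equal to $P$ on $\{|x|\leq\rho_*\}$, and $\sca{h,Db^\circ(x)h}\leq(a+\eps/2)|h|^2$ for all $x,h$;
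\item $|r(x)|\leq\eps|x|/2$ for $|x|\leq\rho_*$;
\item the coordinates of $x^*+b^\circ$ and $x^*+b$ are bounded below by a positive constant.
\end{itemize}
To construct one, take $b^\circ(x)=\omega(|x|)P(x)$, where $0\leq\omega\leq1$ is smooth and equal to $1$ near $0$. The support of $\omega$ and $\sup|u\omega'(u)|$ can both be made arbitrarily small, since $\int_0\dd u/u=\infty$. Then $Db^\circ$ is uniformly close to $\omega A$. Finally take $\rho_*$ small.

Put $z_l=e_l-x^*\in H$ and $C_0=\max_l|z_l|$. Let $n\geq1$ be a \emph{real} number and $y\in H$ with $|y|\leq C_0n$. Under $\P_{n,y}$, the \emph{local chain} $(Y_k)_{k\in n+\N}$ starts from $Y_n=y$, and
\[
Y_{k+1}=Y_k+z_l\quad\text{with probability }x^*_l+b_l(Y_k/k).
\]
Its mean step is $b(Y_k/k)$, and $|Y_k|\leq C_0k$ for all $k$. The process $N_k-kx^*$ has the same transitions as long as $|N_k/k-x^*|\leq\rho_*$.

\subsection{Growth estimate and existence of the limit}

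The letter $\cZ$ denotes a random variable, which may change from line to line, such that $\cZ\geq1$ and $\P(\cZ>u)\leq C\ee^{-cu^2}$.

\begin{lem}\label{lem:growth}
Let $(Z_k)_{k\in n+\N}$ be an $(\mathcal F_k)$-adapted process in $H$ with bounded increments. Assume that, for some adapted $\phi_k\geq0$,
\[
\sca{Z_k,\E[Z_{k+1}-Z_k\mid\mathcal F_k]}\leq(a+\eps)|Z_k|^2/k+\phi_k|Z_k| .
\]
Then, simultaneously for all $k$,
\[
|Z_k|\les(k/n)^{a+\eps}\Big(|Z_n|+\sqrt n\,\cZ+\sum_{i\geq n}(i/n)^{-a-\eps}\phi_i\Big).
\]
\end{lem}

\begin{proof}
The process $V_k=(|Z_k|^2+k)^{1/2}$ has bounded increments. From $V_{k+1}\leq V_k+(V_{k+1}^2-V_k^2)/(2V_k)$ we get
\[
\E[V_{k+1}\mid\mathcal F_k]\leq\big(1+\tfrac{a+\eps}k\big)V_k+\phi_k+Ck^{-1/2}.
\]
Divide by $\prod_{n\leq i\leq k}(1+\frac{a+\eps}i)\asymp(k/n)^{a+\eps}$ and sum. As $a>\frac12$, the terms $Ck^{-1/2}$ contribute $O(\sqrt n)$. The martingale part has increments $O((k/n)^{-a-\eps})$, whose squares sum to $O(n)$. The maximal Azuma inequality bounds its supremum by $\sqrt n\,\cZ$.
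\end{proof}

The lemma applies to $Y$ with $\phi_k=0$, so $Y_k/k\to0$. Set $A_k=k((1+1/k)^A-I)=A+O(1/k)$ and $W_k=k^{-A}\Pi Y_k$. With the bounded martingale differences $\xi_{k+1}=Y_{k+1}-Y_k-b(Y_k/k)$, we have
\begin{equation}\label{eq:incr}
W_{k+1}-W_k=(k+1)^{-A}\Pi\big(\xi_{k+1}+b(Y_k/k)-A_kY_k/k\big).
\end{equation}
Let $\gamma'=\min(\gamma,1)$. On bounded sets $|b(x)-A_kx|\les|x|^{1+\gamma'}+1/k$, and $a-\eps+(1-a-\eps)(1+\gamma')>1$. By \eqref{eq:power}, Lemma~\ref{lem:growth} and Azuma's inequality, $W_k$ converges almost surely to a limit $W$, and
\begin{equation}\label{eq:Wbound}
|n^AW-\Pi y|\les\sqrt n\,\cZ+n\big(|y|/n+\cZ/\sqrt n\big)^{1+\gamma'} .
\end{equation}
So far the sign of $\beta$ has played no role.

\section{Existence of a density for the local chain}\label{sec:reg}

From now until the end of Section~\ref{sec:global} we assume $\beta>0$. Throughout the paper,
\[
\kappa=(a-\tfrac12)\beta=(\sigma-1)(a-\tfrac12)+\gamma(1-a).
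\]
Under $\P_{n,y}$ we write $\widetilde W=n^{A-1/2}W$ and $\widetilde W_k=n^{A-1/2}W_k$.

\begin{prop}\label{prop:local}
Let $0<s<\beta$ and let $\eta$ be small enough. For any local drift there are $C,K$ such that, under every $\P_{n,y}$, the vector $\widetilde W$ has a density of $\cC^s$ norm at most $Cn^K$. If $|y|\leq n^{a+2\eps}$, this norm is at most $C$.
\end{prop}

\subsection{A regularized drift}

Let $M\in n+\N$ be large. For $k\in M+\N$ define
\[
\delta=M^{\frac12-a-\eta},\quad\rho_k=k^{a+\eta-1},\quad
\ell_k=k\delta\rho_k=M^{\frac12}\Big(\frac kM\Big)^{a+\eta},\quad
\lambda_k=M^{-\frac12+2\eta}\Big(\frac kM\Big)^{-a+\eps},
\]
and $d_k=\rho_k^{1+\gamma}\delta^\sigma$. The radius $\rho_k$ will confine $Y_k/k$. The drift will be smoothed at scale $\ell_k$ in the variable $y$, at the price of an error $d_k$, and $\lambda_k$ will bound the frequency at time $k$. Direct computation gives, for small $\eta$,
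\begin{equation}\label{eq:scales}
1\leq\lambda_k\ell_k\leq k^{2\eta},\quad \lambda_k,\rho_k\leq k^{-2\eta},\quad
\sum_{k\geq M}\lambda_k^2\les M^{4\eta},\quad
\sum_{k\geq M}\lambda_kd_k\les M^{-\kappa+(3+\gamma)\eta}.
\end{equation}
The last series converges because $a+(1-a)(1+\gamma)>1$. For the same reason, $\sum_k\lambda_k^{1-c}d_k\les M$ for some $c\in(0,1)$.

If $|y|\leq n^{a+2\eps}$, Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:good}
|Y_k|\les\cZ k^{a+2\eps},\qquad\text{hence}\qquad
\P_{n,y}(|Y_i|>i\rho_i\text{ for some }i\geq k)\les k^{-\infty}.
\end{equation}

\begin{lem}\label{lem:moll}
For $M$ large, there are smooth maps $b_k:H\to H$, $k\geq M$, with the following properties. We have $b_k(0)=0$ and $\sca{h,Db_k(x)h}\leq(a+\eps)|h|^2$, the coordinates of $x^*+b_k$ are bounded below by a positive constant, and
\begin{gather}
|b(x)-b_k(x)|\les d_k\quad\text{for }|x|\leq\rho_k,\label{eq:b1}\\
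|Db_k(x)-A_k|\les\min(|x|,1)+k^{-2\eta},\qquad|D^jb_k|\les k^{-2\eta}(k/\ell_k)^{j-1}\quad(j\geq2),\label{eq:b2}\\
|b_{k+1}(y/(k+1))-b_k(y/k)|\les1/k.\label{eq:b3}
\end{gather}
\end{lem}

\begin{proof}
Take $\chi,\varphi\in C_c^\infty(H)$, with $\chi=1$ on the unit ball, $\int\varphi=1$, and the moments of $\varphi$ of orders $1,\dots,\lceil\sigma\rceil$ equal to zero. Let $r_k$ be the convolution of $\chi(\cdot/\rho_k)r$ with $\varphi$ rescaled to width $\delta\rho_k$ and integral one. Put $b_k=b^\circ+r_k-r_k(0)$.

By \eqref{eq:H}, $\|\chi\,r(\rho_k\cdot)\|_{\cC^\sigma}\les\rho_k^{1+\gamma}$. The standard bounds for mollifiers give $|r-r_k|\les d_k$ on $\{|x|\leq\rho_k\}$, whence \eqref{eq:b1}, since $r(0)=0$. They also give
\[
|D^jr_k|\les\rho_k^\gamma\,\delta^{-(1-\sigma)_+}(\delta\rho_k)^{1-j}\qquad(j\geq1).
\]
Since $\beta>0$, we have $\gamma(1-a)>(1-\sigma)_+(a-\frac12)$. As $\delta^{-1}\leq k^{a-1/2+\eta}$, it follows that $\rho_k^\gamma\delta^{-(1-\sigma)_+}\leq k^{-2\eta}$ for small $\eta$. This proves \eqref{eq:b2} and the one-sided bound on $Db_k$. The lower bound on the coordinates holds because $\|r_k\|_\infty\les\rho_k^{1+\gamma}$.

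Finally, $\rho_{k+1}/\rho_k=1+O(1/k)$ gives $\|r_{k+1}-r_k\|_\infty\les1/k$, and $Db_k$ is bounded and supported in a fixed ball. This proves \eqref{eq:b3}.
\end{proof}

The \emph{regularized chain} takes the step $z_l$ with probability $p_{k,l}(y)=x_l^*+b_{k,l}(y/k)$. We denote its expectation by $\widehat\E$ and set $P_kv(y)=\sum_lp_{k,l}(y)v(y+z_l)$. It may start from any point of $H$. We shall use the weight
\[
\varpi_k(y)=1+\lambda_k\ell_k|y|/k .
\]
We have $\varpi_{k+1}(y')\les\varpi_k(y)$ when $|y'-y|\les1$. Since $\lambda_i\ell_i=\lambda_k\ell_k(i/k)^{\eta+\eps}$, Lemma~\ref{lem:growth} gives, for $i\geq k$ and $p\geq1$,
\begin{equation}\label{eq:weight}
\widehat\E[\varpi_i(Y_i)^p\mid Y_k=y]\les\varpi_k(y)^p .
\end{equation}

\subsection{Discrete gradient estimates}

For $v:H\to\mathbb C$ and $h\in H$, put $\nabla v(y)[h]=\sum_lh_lv(y+z_l)$. This is a difference operator, because $\sum_lh_l=0$. Its iterate $\nabla^jv(y)$ is a symmetric $j$-linear form on $H$, which we measure in Hilbert--Schmidt norm.

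\begin{lem}\label{lem:step}
Fix $j\geq0$ and let $M$ be large. Let $k\geq M$, $\vartheta\in[0,2]$, and $\theta\in H$ with $|\theta|\les\vartheta\lambda_k$. Given $v:H\to\mathbb C$, set
\[
\tilde v(y)=\ee^{-\ii\sca{\theta,A_ky}/k}\sum_lp_{k,l}(y)\ee^{\ii\sca{\theta,z_l}}v(y+z_l).
\]
Then
\begin{equation}\label{eq:step}
|\nabla^j\tilde v(y)|^2\leq\Big(1+\frac{2j(a+2\eps)}k\Big)P_k|\nabla^jv|^2(y)-\frac G2+\frac CkF^2 .
\end{equation}
Here $G\geq0$, with $G\gtrsim|\nabla^{j+1}v(y)|^2$ if $\theta=0$, and
\[
F=\vartheta\varpi_k(y)\sum_{i=0}^{j-1}\ell_k^{i-j}m_i+\sum_{i=1}^{j-1}\ell_k^{i-j}m_i,
\qquad m_i=\sup_{|y'-y|\leq(j+1)C_0}|\nabla^iv(y')| .
\]
\end{lem}

\begin{proof}
We drop the index $k$ from $p,\lambda,\ell,\varpi$. Put
\[
\chi(y)=\ee^{-\ii\sca{\theta,A_ky}/k},\qquad q_l=\chi\,p_l\,\ee^{\ii\sca{\theta,z_l}},\qquad Q=\sum_lq_l .
\]
At the point $y$, define
\[
U_l=\chi\,\ee^{\ii\sca{\theta,z_l}}\nabla^jv(y+z_l),\quad U=\sum_lp_lU_l,\quad
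G=\sum_lp_l|U_l-U|^2=P_k|\nabla^jv|^2(y)-|U|^2 .
\]
The $p_l$ are bounded below, so $|U_l-U|\les\sqrt G$. If $\theta=0$, then $\nabla^{j+1}v(y)[h,\cdot]=\sum_lh_l(U_l-U)$, which gives the lower bound on $G$. For $j=0$ we have $\tilde v(y)=U$, and the lemma follows. Assume now $j\geq1$.

\medskip
\textit{Step 1: derivatives of the coefficients.} We claim that, for $i\geq1$,
\begin{equation}\label{eq:q}
|D^iq_l|\les k^{-1}\ell^{1-i},\qquad|D^iQ|\les\vartheta\varpi k^{-1}\ell^{-i},\qquad|DQ|\les\lambda/k .
\end{equation}
By \eqref{eq:b2}, $|D^ip_l|\les k^{-1}\ell^{1-i}$, with an extra factor $k^{-2\eta}$ if $i\geq2$. Each derivative of $\chi$ produces a factor $O(\vartheta\lambda/k)$, and $\ell\leq k$. The first bound follows.

Since $\sum_lp_l=1$, we have $D^i(Q/\chi)=\sum_l(\ee^{\ii\sca{\theta,z_l}}-1)D^ip_l$. In particular,
\[
DQ(y)h=\frac{\ii\chi}k\big\langle\theta,(Db_k(y/k)-A_k)h\big\rangle+O(\vartheta\lambda^2|h|/k).
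\]
For $i\geq2$, Leibniz' rule gives $|D^iQ|\les\vartheta(\lambda k^{-2\eta}+\lambda^2)k^{-1}\ell^{1-i}$. As $\lambda^2\leq\lambda k^{-2\eta}\leq1/\ell$, the bounds on $Q$ follow from \eqref{eq:b2}.

\medskip
\textit{Step 2: commutation.} Write $\partial_lq(y)=q(y+z_l)-q(y)$. For $S\subset\{1,\dots,j\}$, put $\partial_S=\prod_{\iota\in S}\partial_{l_\iota}$ and $z_S=\sum_{\iota\in S}z_{l_\iota}$. Then $q_l(y+z_{l_1}+\dots+z_{l_j})=\sum_S\partial_Sq_l(y)$, and therefore
\[
\nabla^j\tilde v(y)[h^1,\dots,h^j]=\sum_S\sum_{(l_\iota)_{\iota\in S}}\Big(\prod_{\iota\in S}h^\iota_{l_\iota}\Big)\sum_l\partial_Sq_l(y)\,\nabla^{j-|S|}v(y+z_S+z_l)[(h^\iota)_{\iota\notin S}] .
\]
The term $S=\emptyset$ is $U$. For $S\neq\emptyset$, decompose $(\partial_Sq_l)_l=(\partial_SQ)x^*+c_S$, where the coordinates of $c_S$ sum to zero. The innermost sum becomes
\[
\nabla^{j-|S|+1}v(y+z_S)[c_S,(h^\iota)_{\iota\notin S}]+O(|\partial_SQ|\,m_{j-|S|}).
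\]
By \eqref{eq:q}, the second part is $O(F/k)$, and so is the first part when $|S|\geq2$.

Let $S=\{\iota\}$, $l=l_\iota$ and $B=Db_k(y/k)$. Then $kc_S=\chi Bz_l+O(\lambda)$, by \eqref{eq:q} and $1/\ell\leq\lambda$. Also $\chi\nabla^jv(y+z_l)=U+O(\sqrt G+\lambda|U|)$. Using $\sum_lh_lz_l=h$ for $h\in H$, we obtain
\[
\nabla^j\tilde v(y)=U+\frac1k\mathcal L_BU+\frac1kO\big(\sqrt G+\lambda|U|+F\big),
\]
where $\mathcal L_BU[h^1,\dots,h^j]=\sum_\iota U[h^1,\dots,Bh^\iota,\dots,h^j]$.

\medskip
\textit{Step 3: conclusion.} The one-sided bound on $B$ gives $\mathrm{Re}\sca{U,\mathcal L_BU}\leq j(a+\eps)|U|^2$. We square the last display and apply Young's inequality. As $\lambda$ is small for $M$ large,
\[
|\nabla^j\tilde v(y)|^2\leq\Big(1+\frac{2j(a+2\eps)}k\Big)|U|^2+\frac Ck(G+F^2).
\]
It remains to substitute $|U|^2=P_k|\nabla^jv|^2(y)-G$ and to use $C/k\leq\frac12$.
\end{proof}

\begin{lem}\label{lem:bern}
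Fix $j\geq0$ and let $M$ be large. If $f_k=P_kf_{k+1}$ and $|f_k|\leq1$ for $M\leq k\leq2M$, then $\|\nabla^jf_M\|_\infty\les M^{-j/2}$.
\end{lem}

\begin{proof}
We show by induction that $\|\nabla^jf_k\|_\infty\les M^{-j/2}$ for $k\in I_j=[M,(1+2^{-j})M]$. Assume this up to order $j$, and start the regularized chain from $y$ at a time $k_0\in I_{j+1}$. We use \eqref{eq:step} with $\theta=0$ and $\vartheta=0$, together with $\ell_k\geq\sqrt M$.

At order $j+1$ we have $F\les M^{-(j+1)/2}$. Iterating \eqref{eq:step} gives, for $k\in I_j$ with $k>k_0$,
\begin{equation}\label{eq:bern}
|\nabla^{j+1}f_{k_0}(y)|^2\les\widehat\E|\nabla^{j+1}f_k(Y_k)|^2+M^{-j-1}.
\end{equation}
At order $j$, time $k-1$ and point $Y_k$, the same inequality gives
\[
c|\nabla^{j+1}f_k(Y_k)|^2\leq P_{k-1}|\nabla^jf_k|^2(Y_k)-|\nabla^jf_{k-1}(Y_k)|^2+CM^{-j-1}.
\]
By \eqref{eq:b3}, replacing $P_{k-1}$ by $P_k$ only changes $C$. With $a_k=\widehat\E|\nabla^jf_{k-1}(Y_k)|^2$, the expectation of the right side is then $a_{k+1}-a_k+CM^{-j-1}$. Summing, we find $\sum_k\widehat\E|\nabla^{j+1}f_k(Y_k)|^2\les M^{-j}$. There are $\gtrsim M$ values of $k$, so averaging \eqref{eq:bern} completes the induction.
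\end{proof}

\subsection{The conditional characteristic function}

Let $n$ be large and $R\geq1$. We choose $M$ as the first element of $n+\N$ such that
\begin{equation}\label{eq:M}
(M/n)^{a-\frac12+\eta}\geq R .
\end{equation}
Fix a horizon $T\in M+\N$ with $T>2M+1$. All bounds will be uniform in $T$. For $t\in E$ and $M\leq k\leq T$, put
\[
u_k(y)=\widehat\E\big[\ee^{\ii\sca{t,\widetilde W_T}}\mid Y_k=y\big],\qquad\Phi_k(y)=\widehat\E[\widetilde W_T\mid Y_k=y].
\]

\begin{lem}\label{lem:cf}
For $|t|\leq2R$ and $|y|\leq C_0k$, we have $|\nabla u_k(y)|\les\lambda_k$ and $|\nabla\Phi_k(y)|\les\lambda_k/R$. If $R/2\leq|t|\leq2R$, then for each fixed $J\geq1$ and $n$ large,
\begin{equation}\label{eq:damp}
|u_M(y)|\les R^{-\eta J}\varpi_M(y)^{2J}.
\end{equation}
\end{lem}

\begin{proof}
Put $\vartheta=|t|/R$, and define $\theta_k\in H$ by $\sca{\theta_k,y}=n^{-1/2}\sca{t,(k/n)^{-A}\Pi y}$. By \eqref{eq:power}, the choice of $M$, and $M/n\geq R^2$,
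\begin{equation}\label{eq:theta}
|\theta_k|\les\vartheta\lambda_k,\qquad
|\theta_M|\gtrsim\vartheta M^{-1/2}(M/n)^{\eta-\eps}\geq\vartheta M^{-1/2}R^\eta .
\end{equation}
Let $v_k(y)=\ee^{-\ii\sca{\theta_k,y}}u_k(y)$, so that $|v_k|\leq1$ and $v_T=1$. We have $\sca{\theta_k,y}=\sca{\theta_{k+1},y+A_ky/k}$. Hence $v_k$ is the function $\tilde v$ of Lemma~\ref{lem:step} for $v=v_{k+1}$ and $\theta=\theta_{k+1}$. We claim that
\begin{equation}\label{eq:v}
|\nabla^jv_k(y)|\les\vartheta\big(\varpi_k(y)/\ell_k\big)^j\qquad(1\leq j\leq2J).
\end{equation}
If this holds at lower orders, then $F\les\vartheta(\varpi_k/\ell_k)^j$. Iterating \eqref{eq:step} up to time $T$ and using \eqref{eq:weight}, we get
\[
|\nabla^jv_k(y)|^2\les\vartheta^2\varpi_k(y)^{2j}\sum_{i\geq k}\frac1i\Big(\frac ik\Big)^{2j(a+2\eps)}\ell_i^{-2j}.
\]
Since $\ell_i=\ell_k(i/k)^{a+\eta}$ and $2\eps<\eta$, this proves \eqref{eq:v}.

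For $|y|\leq C_0k$ we have $\varpi_k(y)/\ell_k\les\lambda_k$, so $|\nabla u_k(y)|\les|\theta_k|+|\nabla v_k(y)|\les\vartheta\lambda_k$. Dividing by $|t|$ and letting $t\to0$ gives the bound on $\nabla\Phi_k$.

Now let $\vartheta\geq\frac12$. The vectors $e_l-e_{l'}$ span $H$ and $\theta_M$ is small. So for one of them, say $e$, the number $\omega=\ee^{\ii\sca{\theta_M,e}}-1$ satisfies $|\omega|\gtrsim|\theta_M|$. Let $Xf(y)=f(y+e)-f(y)=\nabla f(y-z_{l'})[e]$. Lemma~\ref{lem:bern} and \eqref{eq:v} give, for $1\leq j\leq2J$,
\[
|X^ju_M|\les M^{-j/2},\qquad|(X-\omega)^ju_M|=|X^jv_M|\les\varpi_M^jM^{-j/2}.
\]
B\'ezout's identity for the polynomials $z^J$ and $(z-1)^J$ can be written
\[
1=\sum_{j=J}^{2J-1}\big(c_jz^j+c_j'(z-1)^j\big).
\]
We substitute $z=X/\omega$ and apply this to $u_M$. As $|\omega|\sqrt M\gtrsim R^\eta$ by \eqref{eq:theta}, we obtain \eqref{eq:damp}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

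We may assume that $s$ is not an integer. Let $d_E=\dim E$. Take a Schwartz function $\varphi$ on $E$ with $\hat\varphi=1$ on $\{|t|\leq1\}$ and $\hat\varphi=0$ on $\{|t|\geq2\}$. Define $\psi$ by $\hat\psi(t)=\hat\varphi(t)-\hat\varphi(2t)$. The Littlewood--Paley blocks of the law of $\widetilde W$ are
\[
B_1(w)=\E_{n,y}\varphi(w-\widetilde W),\qquad B_R(w)=R^{d_E}\E_{n,y}\psi(R(w-\widetilde W))\quad(R=2,4,\dots).
\]
If $\sup_RR^s\|B_R\|_\infty$ is finite, the law has a density whose $\cC^s$ norm is at most a constant times this supremum \cite[Ch.~2]{BCD}. We also put
\[
\mathfrak m(R)=R^{d_E}\sup_w\P_{n,y}(|\widetilde W-w|\leq1/R).
\]
In the first three steps, $n$ is large and $|y|\leq n^{a+2\eps}$.

\medskip
\textit{Step 1: comparison with the regularized chain.} Fix $w$ and $R\geq2$, and let
\[
f_k(y')=\widehat\E[\psi(R(w-\widetilde W_T))\mid Y_k=y'].
\]
By Fourier inversion, $f_k$ is an integral of the functions $u_k$ over $R/2\leq|t|\leq2R$, against a measure of bounded total variation. So it satisfies the bounds of Lemma~\ref{lem:cf}. Telescoping along the local chain gives
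\begin{equation}\label{eq:duhamel}
\E_{n,y}\psi(R(w-\widetilde W_T))=\E_{n,y}f_M(Y_M)+\sum_{M\leq k<T}\E_{n,y}\nabla f_{k+1}(Y_k)\big[(b-b_k)(Y_k/k)\big].
\end{equation}
By \eqref{eq:good}, all moments of $\varpi_M(Y_M)$ are bounded. Taking $J\geq(s+d_E)/\eta$ in \eqref{eq:damp}, we see that the first term on the right is $O(R^{-s-d_E})$. By \eqref{eq:good} and \eqref{eq:b1}, the sum is
\begin{equation}\label{eq:sum}
\les M^{-\infty}+\sum_kd_k\,\E_{n,y}|\nabla f_{k+1}(Y_k)| .
\end{equation}

\medskip
\textit{Step 2: localization.} The process $R\Phi_k(Y_k)$ ends at $R\widetilde W_T$ and has increments $O(\lambda_k)$. For the regularized chain it is a martingale. For the local chain its total drift is $O(\sum\lambda_kd_k)=O(1)$, outside an event of probability $\les M^{-\infty}$. Since $\sum\lambda_k^2\les M^{4\eta}$, Azuma's inequality shows that
\begin{equation}\label{eq:conc}
R|\widetilde W_T-\Phi_k(Y_k)|\leq M^{3\eta}\quad\text{outside an event of probability }\les M^{-\infty}.
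\end{equation}
This holds under $\P_{n,y}$, and also for the regularized chain started at time $k$ from any $y'$ with $|y'|\leq C_0k$.

Suppose that $R|\Phi_k(y')-w|>3M^{3\eta}$. Then $R|\Phi_{k+1}(y'+z_l)-w|>2M^{3\eta}$ for all $l$. By \eqref{eq:conc} and the decay of $\psi$, we get $|f_{k+1}(y'+z_l)|\les M^{-\infty}$. Combining this with $|\nabla f_{k+1}(y')|\les\lambda_k$ gives $|\nabla f_{k+1}(y')|\les\lambda_k^{1-c}M^{-\infty}$. Such points therefore contribute $\les M^{-\infty}$ to \eqref{eq:sum}.

At the other points we use $|\nabla f_{k+1}|\les\lambda_k$. By \eqref{eq:conc}, their probability is at most $\P_{n,y}(R|\widetilde W_T-w|\leq4M^{3\eta})+O(M^{-\infty})$. We let $T\to\infty$ and cover this ball by $O(M^{3\eta d_E})$ balls of radius $1/R$. With \eqref{eq:scales} and $M\geq R$, we obtain
\[
\|B_R\|_\infty\les R^{-s}+M^{-\kappa+(3+\gamma+3d_E)\eta}\,\mathfrak m(R).
\]
Because $s<\beta$, we can require $\kappa-(3+\gamma+3d_E)\eta\geq s(a-\frac12+\eta)$. Then \eqref{eq:M} yields
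\begin{equation}\label{eq:block}
\|B_R\|_\infty\les R^{-s}\big(1+n^{-s(a-1/2)}\mathfrak m(R)\big).
\end{equation}

\medskip
\textit{Step 3: absorption.} Choose a Schwartz function $\varphi_1\geq0$, at least $1$ on the unit ball, with $\hat\varphi_1$ supported in the unit ball. Its rescaling $R^{d_E}\varphi_1(R\,\cdot)$ has the same convolution with the law of $\widetilde W$ as with $\sum_{R'\leq R}B_{R'}$. Hence, for dyadic $R$ and $R'$,
\[
\mathfrak m(R)\les\sum_{R'\leq R}\|B_{R'}\|_\infty\les1+n^{-s(a-1/2)}\max_{R'\leq R}\mathfrak m(R').
\]
The maximum is finite. So there is $n_*$ such that $\sup_R\mathfrak m(R)\les1$ for $n\geq n_*$. By \eqref{eq:block}, the density then has bounded $\cC^s$ norm.

\medskip
\textit{Step 4: arbitrary starting points.} Let $\tau$ be the first $k\geq\max(n,n_*)$ with $|Y_k|\leq k^{a+2\eps}$. Lemma~\ref{lem:growth} gives $\tau\les(n\cZ)^{1/\eps}$. The maps $k^{A-1/2}$ on $E$ and their inverses have polynomially bounded norms. By Step~3 and the Markov property, given $\mathcal F_\tau$ the vector $\widetilde W$ has a density of $\cC^s$ norm $\les\tau^{K'}$, for some $K'$. Taking expectations gives the bound $Cn^K$. This also covers the case $n<n_*$. \qed

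\section{The distribution of the superdiffusive limit}\label{sec:global}

Fix $s\in(0,\beta)$ and a local drift as in Proposition~\ref{prop:local}. Let $\nu_{n,y}$ be the density of $W$ under $\P_{n,y}$. For some $K_0$,
\begin{equation}\label{eq:nu}
\|\nu_{n,y}\|_{\cC^s}\les n^{K_0}.
\end{equation}

\subsection{A lower bound for the local chain}

\begin{lem}\label{lem:pos}
Let $w\in E$. For large integers $n$, there is $y_n$ with $y_n+nx^*\in\N^m$ and $|y_n|\leq n^{a+2\eps}$, such that $\liminf_n\nu_{n,y_n}(w)>0$.
\end{lem}

\begin{proof}
Constants may depend on $w$ here. We use the drifts $b_k$ with $M=n$, and put $\epsilon_k(x)=b_k(x)-A_kx$. By \eqref{eq:b2}, $\epsilon_k$ is $O(k^{-2\eta})$-Lipschitz on $\{|x|\leq\rho_k\}$, and $\epsilon_k(0)=0$.

For $v\in E$ with $|v-w|\leq1$, consider the orbit $\bar y_n=n^Av$, $\bar y_{k+1}=\bar y_k+b_k(\bar y_k/k)$. Lemma~\ref{lem:growth} gives $|\bar y_k|\les k^{a+\eps}$. As in \eqref{eq:incr}, the increments of $k^{-A}\Pi\bar y_k$ are
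\[
(k+1)^{-A}\Pi\epsilon_k(\bar y_k/k)=O(k^{-1-2\eta+2\eps}).
\]
So the limit $\bar w(v)$ of this sequence is continuous in $v$, and $|\bar w(v)-v|\leq1$ for large $n$. Brouwer's theorem, applied to $v\mapsto w+v-\bar w(v)$, provides $v$ with $\bar w(v)=w$. We fix this orbit and choose $y_n=\bar y_n+O(1)$ in $H$ with $y_n+nx^*\in\N^m$.

Under $\P_{n,y_n}$, put $Z_k=Y_k-\bar y_k$ and $\phi_k=|(b-b_k)(Y_k/k)|$. With probability tending to one, $|Y_k|\leq k\rho_k$ for all $k$, by \eqref{eq:good}. On this event, \eqref{eq:scales} and \eqref{eq:b1} give $\sum_k(k/n)^{-a+\eps}\phi_k=o(\sqrt n)$. Lemma~\ref{lem:growth} then gives $|Z_k|\les(k/n)^{a+\eps}\sqrt n\,\cZ$, and hence
\[
\sum_k(k/n)^{-a+\eps}|\epsilon_k(Y_k/k)-\epsilon_k(\bar y_k/k)|\les n^{1/2-2\eta}\cZ .
\]
Subtracting the increments of the orbit from \eqref{eq:incr}, we find
\[
n^{A-1/2}(W-w)=n^{-1/2}\sum_{k\geq n}\Big(\frac{k+1}n\Big)^{-A}\Pi\xi_{k+1}+o_{\P}(1).
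\]
The martingale on the right has increments $O(n^{-1/2})$. Its predictable covariance converges in probability to
\[
\Sigma=\int_1^\infty(u^{-A}\Pi)\,\Gamma\,(u^{-A}\Pi)^{\top}\dd u,\qquad\Gamma=\sum_lx^*_l\,z_l\otimes z_l .
\]
As $x^*$ is interior, $\Sigma$ is positive definite on $E$. The martingale central limit theorem \cite[Cor.~3.1]{HH} gives convergence in law to $\mathcal N(0,\Sigma)$; the terms $k>un$ are uniformly small in $L^2$ as $u\to\infty$.

By Proposition~\ref{prop:local}, the densities of $n^{A-1/2}(W-w)$ are bounded and equicontinuous. So their values at $0$ converge to that of the Gaussian density. The determinant of $n^{A-1/2}$ on $E$ is at least $1$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\textit{Step 1: decomposition at the last entrance.} Fix a small $\rho'<\rho_*$. For the local chain with $|y|\leq\rho'n$, let $\tau$ be the first $k$ with $|Y_k|>\rho_*k$. Lemma~\ref{lem:growth} gives $|Y_k|/k\leq C\rho'+C\cZ k^{a+\eps-1}$. If $C\rho'\leq\rho_*/2$, it follows that $\P_{n,y}(\tau=k)\les k^{-\infty}$. The measure $\P_{n,y}(W\in\cdot\,,\tau=\infty)$ has density
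\[
\mu_{n,y}=\nu_{n,y}-\E_{n,y}[\nu_{\tau,Y_\tau};\tau<\infty].
\]
By \eqref{eq:nu},
\begin{equation}\label{eq:mu}
\|\mu_{n,y}-\nu_{n,y}\|_{\cC^s}\les n^{-\infty},\qquad\|\mu_{n,y}\|_{\cC^s}\les n^{K_0}.
\end{equation}

We return to the original walk. The first \emph{entrance} is the first time $n$ with $|N_n/n-x^*|\leq\rho'$. After each later exit from the ball of radius $\rho_*$, the next such time is again an entrance. Up to a null set, $\Omega_*$ is the event that some entrance is followed by no exit, and that entrance is unique. After it the walk follows the local chain, which proves \eqref{eq:W}; this part of the argument does not need $\beta>0$.

Let $\pi(n,y)$ be the probability of an entrance at time $n$ with $N_n-nx^*=y$. By the Markov property, $\P(W\in\cdot\,,\Omega_*)$ has density
\begin{equation}\label{eq:f}
f=\sum_{n,y}\pi(n,y)\mu_{n,y}.
\end{equation}
An entrance at time $n\geq2$ requires $|N_{n-1}/(n-1)-x^*|>\rho'$.

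\medskip
\textit{Step 2: proof of (i).} Under (G) we have $\sum_y\pi(n,y)\les n^{-\infty}$, so \eqref{eq:f} converges in $\cC^s(E)$. By \eqref{eq:Wbound}, $W$ has moments of all orders.

For $0<s'<s$ there is $\vartheta\in(0,1)$ such that, for every unit ball $B$ with concentric double $2B$,
\begin{equation}\label{eq:interp}
\|f\|_{\cC^{s'}(B)}\les\|f\|_{L^1(2B)}^\vartheta\|f\|_{\cC^s(E)}^{1-\vartheta}.
\end{equation}
Indeed, after a cutoff, the block at frequency $R$ is $\les\min(R^{d_E}\|f\|_{L^1(2B)},R^{-s}\|f\|_{\cC^s})$. The norms on the left of \eqref{eq:interp} thus decay faster than any power of the distance from $B$ to $0$. Since $s'<s<\beta$ are arbitrary, (i) follows.

\medskip
\textit{Step 3: proof of (ii).} Here $\Pi=I$. For large $n$, $\pi(n,y)>0$ forces $\rho'/2\leq|y|/n\leq\rho'$. If $\rho'$ is small enough, \eqref{eq:Wbound} shows that $|n^{A}W|\geq\rho'n/4$ outside an event of probability $O(\ee^{-cn})$. In that case $|W|\gtrsim n^{1-a-\eps}$. So $\mu_{n,y}$ gives mass $O(\ee^{-cn})$ to any fixed ball. By \eqref{eq:mu} and \eqref{eq:interp} applied to $\mu_{n,y}$, the series \eqref{eq:f} converges in $\cC^{s'}$ on every ball.

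\medskip
\textit{Step 4: proof of (iii).} Fix $w\in E$ and take $y_n$ from Lemma~\ref{lem:pos}. For large $n$, \eqref{eq:mu} gives $\mu_{n,y_n}(w)>0$. All coordinates of $y_n+nx^*$ are positive, so the positivity of $g$ gives $c=\P(N_n=y_n+nx^*)>0$. By the Markov property, $f\geq c\mu_{n,y_n}$ almost everywhere, and $\mu_{n,y_n}$ is continuous. \qed

\begin{lem}\label{lem:G}
Condition \eqref{eq:down} implies {\rm(G)}.
\end{lem}

\begin{proof}
Let $V_k=|N_k/k-x^*|^2$, which is bounded by a constant $\bar V$. Its increments are $O(1/k)$. For large $k$, their conditional mean is at most $-c/k$ while $V_k\geq\rho^2$. Choose $u\in(0,1)$ with $c\log(1/u)>2\bar V$.

Suppose that $V_n\geq4\rho^2$. Let $k$ be the last time in $[un,n]$ with $V_k<\rho^2$, or $k=\lceil un\rceil$ if there is none. In both cases, the martingale part of $V$ increases by at least a positive constant between $k$ and $n$. By Azuma's inequality and a union bound over $k$, this has probability $O(n\ee^{-c'n})$.
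\end{proof}

\section{Optimality of the results}\label{sec:opt}

After a linear change of coordinates, the four planar steps are the pairs $(X,X')\in\{-1,1\}^2$. In this section the position is written $(S_n,S'_n)$. In all our examples, $X_{n+1}$ and $X'_{n+1}$ are independent given the past, and the rule for $X'$ involves only $S'$. We may therefore condition on the whole path $S'$ without changing the transition rule of $S$.

Put $\gamma_1=1+\gamma-\sigma\geq0$ and
\[
h(x,x')=x_+^\sigma\,(x^2+x'^2)^{\gamma_1/2},\qquad\text{with }x_+^0=\mathbf 1_{x>0}.
\]
This function is homogeneous of degree $1+\gamma\geq\sigma$ and of class $\cC^\sigma$ on annuli. It therefore satisfies \eqref{eq:H}. We shall use the identity
\begin{equation}\label{eq:id}
\sigma/2+(1-a)\gamma_1=\tfrac12+\kappa .
\end{equation}
With $(x,x')=(S_n,S_n')/n$ and a small constant $c_0>0$, we prescribe
\begin{equation}\label{eq:ex}
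\E[X_{n+1}\mid\mathcal F_n]=ax+c_0\tilde h(x,x'),\qquad\E[X'_{n+1}\mid\mathcal F_n]=ax' .
\end{equation}
Here $\tilde h=h$ if $\beta>0$, and $\tilde h(x,x')=h(-x,x')-h(x,x')$ if $\beta<0$.

Let $x''$ be the empirical mean of $XX'$. In the coordinates $(x,x',x'')$ on $H$,
\[
P=(ax,\ ax',\ a^2xx'),\qquad r=c_0\tilde h\cdot(1,0,ax').
\]
So (H) holds with $A=\mathrm{diag}(a,a,0)$, and $W=(L,L')=\lim(S_n,S'_n)/n^a$. For small $c_0$ the map $g$ is positive, and \eqref{eq:down} holds for the quadratic form $x^2+x'^2+c_0x''^2$. The walk $S'$ is a classical ERW.

\subsection{Proof of Theorem~\ref{thm:opt}(i)}

Take a nonzero $\varphi\geq0$ in $C_c^\infty((1,2))$ and set $\psi(w)=\int\ee^{\ii tw}\varphi(t)\dd t$. We shall prove that, for some $c_*\neq0$,
\begin{equation}\label{eq:goal}
\E\psi(L/\delta)\sim c_*\delta^{1+\beta}\qquad(\delta\to0).
\end{equation}
This suffices. All moments of $\psi$ vanish, so if $L$ had a $\cC^s$ density, the left side would be $O(\delta^{1+s})$. Hence the density of $L$ is in no $\cC^s$ with $s>\beta$. Neither is $f$: by \eqref{eq:interp}, $f\in\cC^s$ would put its marginal in $\cC^{s'}$ for all $s'<s$. When $\sigma=1+\gamma$, the function $h$ does not depend on $x'$, so $S$ is itself an example on $\mathbb Z$.

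\medskip
\textit{Step 1: the law of $S_n$ at scale $\sqrt n$.} Let $V_n=n^{-a}|(S_n,S'_n)|$ and
\[
\Lambda_n(\dd\zeta)=n^{a-1/2}\,\E\big[V_n^{\gamma_1};\,S_n/\sqrt n\in\dd\zeta\big].
\]
This measure lives on a lattice of mesh $2/\sqrt n$. We claim that
\begin{equation}\label{eq:Lambda}
\Lambda_n(\{\zeta\})\les n^{-1/2}(1+n^{1/2-a}|\zeta|)^{\gamma_1},\qquad\Lambda_n\to c_1\,\dd\zeta\ \text{ vaguely},
\end{equation}
where $c_1=\int f(0,l)|l|^{\gamma_1}\dd l$ is finite and positive by Theorem~\ref{thm:main}.

Condition on $S'$. The mass of $S_{k+1}$ at $y$ is a combination of the masses of $S_k$ at $y\pm1$. Since $h$ is nondecreasing in $x$, the two coefficients sum to at most $1-a/k$. At the extreme sites there is a single coefficient, bounded away from $1$. This maximum principle, used for affine models in \cite{KS,GLRS,TV}, gives
\begin{equation}\label{eq:max}
\max_y\P(S_n=y\mid S')\les n^{-a}.
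\end{equation}
The moments of $S'_n/n^a$ are bounded, so the first claim in \eqref{eq:Lambda} follows.

Condition also on $S_n=\zeta\sqrt n$, and write
\[
S_k\prod_{i=n}^{k-1}(1+a/i)^{-1}=S_n+\mathcal M_k+\mathcal D_k .
\]
Here $\mathcal M$ is a martingale with $\sup_k|\mathcal M_k|\leq\sqrt n\,\cZ$, and $\mathcal D$ is nondecreasing and does not move while $S\leq0$. If $\sup_k|\mathcal M_k|\leq|S_n|/2$, the right side therefore stays at least $|S_n|/2$ in absolute value. Hence, for $G\in C_c(\R)$,
\begin{equation}\label{eq:dom}
\big|\E[G(n^{a-1/2}L)\mid S',S_n=\zeta\sqrt n]\big|\leq C_G\,\ee^{-c\zeta^2}.
\end{equation}

Now let $\zeta$ stay bounded, and fix a path with $S_k'=O(k^a)$ and a small $\eps'>0$. As long as $|S_k|\leq n^{1/2+\eps'}(k/n)^a$, we have $h(S_k/k,S'_k/k)=O(n^{(1/2+\eps'-a)\sigma}k^{(a-1)(1+\gamma)})$. During that time $\mathcal D=O(n^{1/2-\kappa+\sigma\eps'})=o(\sqrt n)$. So, with probability tending to one, the bound on $S_k$ is never violated. By the martingale central limit theorem, $n^{a-1/2}L-\zeta$ converges in law to $\mathcal N=\mathcal N(0,\frac1{2a-1})$. Thus the conditional expectation in \eqref{eq:dom} tends to $(G*\mathcal N)(\zeta)$, locally uniformly in $\zeta$.

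We have $S_n'/n^a\to L'$ in every $L^p$. Together with \eqref{eq:max}, \eqref{eq:dom} and dominated convergence, this gives
\[
\int(G*\mathcal N)\,\dd\Lambda_n=n^{a-1/2}\E\big[|L'|^{\gamma_1}G(n^{a-1/2}L)\big]+o(1)\longrightarrow c_1\int G .
\]
Every vague limit point $\Lambda$ of $(\Lambda_n)$ has a bounded density and satisfies $\Lambda*\mathcal N=c_1\dd\zeta$. The Fourier transform of $\mathcal N$ has no zero, so $\Lambda=c_1\dd\zeta$. This proves \eqref{eq:Lambda}.

\medskip
\textit{Step 2: comparison with the classical walk.} For $c\in\{0,a\}$, let $\E^c$ refer to the walk on $\mathbb Z$ with drift $aS_k/(k+c)$ at time $k$. Put
\[
u_k(y)=\E^0[\psi(T^{-a}S_T/\delta)\mid S_k=y],\qquad U_k(y)=\tfrac12\big(u_k(y+1)-u_k(y-1)\big).
\]
The backward equation for $u$ gives
\[
U_k(y)=\Big(1+\frac ak\Big)\sum_\pm\frac12\Big(1\pm\frac{ay}{k+a}\Big)U_{k+1}(y\pm1).
\]
For fixed $\delta$, it follows that $U_k=O(k^{-a})$ uniformly in $T$, and that, as $T\to\infty$,
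\[
U_k(y)\longrightarrow\frac{\Gamma(k)}{\delta\,\Gamma(k+a)}\,\E^a[\psi'(L/\delta)\mid S_k=y].
\]
We telescope as in \eqref{eq:duhamel} and let $T\to\infty$. This is allowed because $\sum_nn^{-a}\E h(S_n/n,S_n'/n)$ is finite for small $c_0$, by Lemma~\ref{lem:growth}.

Write $\delta=N^{1/2-a}$, $R_n=(n/N)^{1/2-a}$, and
\[
\Psi_n(\zeta,R)=\E^a[\psi'(Rn^{a-1/2}L)\mid S_{n+1}=\zeta\sqrt n],\qquad
I_n(R)=\int\zeta_+^\sigma\,\Psi_n(\zeta,R)\,\Lambda_n(\dd\zeta).
\]
Using \eqref{eq:id} and $N^{-\kappa}=\delta^\beta$, the result is
\begin{equation}\label{eq:riemann}
\E\psi(L/\delta)=\E^0\psi(L/\delta)+c_0\delta^{1+\beta}\,\frac1N\sum_{n\geq1}\big(1+O(1/n)\big)\Big(\frac nN\Big)^{-1-\kappa}R_n^2\,I_n(R_n).
\end{equation}
By Corollary~\ref{cor:classical}, the first term on the right is $O(\delta^K)$ for every $K$.

\medskip
\textit{Step 3: the limit of the sum.} In the definition of $\Psi_n$ we have $n^{a-1/2}L=\alpha_n\zeta+Z_n$. Here $0<\alpha_n\to1$, and $Z_n$ is a martingale limit with uniformly Gaussian tails. For bounded $\zeta$, it converges in law to a variable $Z$ of law $\mathcal N$.

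Let $R=R_n\leq1$. Then $|\Psi_n|\les(1+R|\zeta|)^{-\infty}$. As $n^{1/2-a}=\delta R\leq R$, \eqref{eq:Lambda} gives $|I_n(R)|\les R^{-1-\sigma}$. The summand in \eqref{eq:riemann} is thus $O((n/N)^{-1-\gamma(1-a)})$ for $n\geq N$.

Let $R=R_n\geq1$. Then $|\Psi_n|\les(1+|\zeta|)^{-\infty}$. Moreover, the walk under $\E^a$ is a local chain started at the real time $n+1+a$. Indeed, $x\mapsto ax$ extends from $[-1,1]$ to a local drift with $r=0$, for every $\eps$. So Proposition~\ref{prop:local} applies for every $s$. If $|\zeta|\sqrt n>n^a$, then $n$ is bounded by a power of $|\zeta|$. In all cases we get $|\Psi_n|\les R^{-s}(1+|\zeta|)^{K(s)}$. Taking the geometric mean of the two bounds, we find $|I_n(R)|\les R^{-\infty}$. The summand is thus bounded for $n\leq N$.

Finally, if $n\to\infty$ and $R_n\to R\in(0,\infty)$, then by \eqref{eq:Lambda}
\begin{align*}
I_n(R_n)\longrightarrow I(R)&=c_1\int_0^\infty\zeta^\sigma\,\E\psi'(R(\zeta+Z))\,\dd\zeta\\
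&=\ii c_1\Gamma(1+\sigma)\ee^{\ii\pi(1+\sigma)/2}R^{-1-\sigma}\int t^{-\sigma}\ee^{-t^2R^2/(4a-2)}\varphi(t)\,\dd t .
\end{align*}
The second equality is obtained by inserting $\ee^{-u\zeta}$ and letting $u\downarrow0$. So $I(R)$ is a fixed nonzero complex number times a positive function of $R$. Dominated convergence in \eqref{eq:riemann} now gives \eqref{eq:goal}, with
\[
c_*=c_0\int_0^\infty\tau^{-\kappa-2a}I(\tau^{1/2-a})\,\dd\tau\neq0 . \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:opt}(ii)}

Here $\kappa<0$, hence $\sigma<1$. Choose $0<\eps'<a-\frac12$ with $(1-\sigma)\eps'<-\kappa$. Condition on $S'$. By Corollary~\ref{cor:classical}, $L'\neq0$ almost surely, so $|S'_k|\geq ck^a$ for large $k$, with $c>0$ depending on $S'$.

Suppose that $\sqrt k\leq|S_k|\leq k^{1/2+\eps'}$. The term $c_0\tilde h$ in \eqref{eq:ex} points towards $0$. By \eqref{eq:id}, its size divided by $|S_k|/k$ is at least a constant times $k^{-\kappa-(1-\sigma)\eps'}$, which tends to infinity. For large $k$, the drift of $|S_k|$ in this band is therefore at most $-2k^{-1/2}$. Using $\ee^u\leq1+u+u^2$ for $|u|\leq1$, we see that $\exp(|S_k|/\sqrt k)$ has nonpositive drift there. When $|S_k|<\sqrt k$, its drift is bounded.

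Start at a large time $n$ on the event $\{|S_n|\leq1\}$, which has positive probability. Let $\tau$ be the first $k\geq n$ with $|S_k|>k^{1/2+\eps'}$. The exponential, stopped at $k\wedge\tau$, has expectation $O(k)$. Hence
\[
\P(\tau<\infty\mid S',\,|S_n|\leq1)\leq C\sum_{k>n}k\exp(-k^{\eps'})<1
\]
for $n$ large. On $\{\tau=\infty\}$ we have $L=0$. Therefore $\P(W\in\{0\}\times\R)>0$. \qed

\subsection{The role of global stability}

\begin{prop}\label{prop:noG}
For every $a\in(\frac12,1)$, there is a planar walk satisfying {\rm(H)}, with $g$ affine near $x^*$ and $\P(\Omega_*)=1$, whose density $f$ is unbounded near $0$.
\end{prop}

\begin{proof}
Fix $0<c<a-\frac12$. Let $X'_1=1$, and let $N'_n$ be the number of $k\leq n$ with $X'_k=1$. Set
\[
\P(X'_{n+1}=1\mid\mathcal F_n)=\min\Big((1+c)\frac{N'_n}n,\frac12\Big),\qquad
\E[X_{n+1}\mid\mathcal F_n]=a\frac{S_n}n\mathbf 1_{\{N_n'>n/8\}} .
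\]
Near the uniform vector $x^*$, the map $g$ is affine with $A=\mathrm{diag}(a,0,0)$. So $W=L=\lim S_n/n^a$.

The proportion in a two-colour urn with a continuous urn function converges almost surely to a fixed point of that function \cite{HLS}. Thus $N_n'/n$ tends to $0$ or $\frac12$. While it stays below $\frac12$, it dominates the proportion in a classical P\'olya urn, whose limit is positive. So the limit is $\frac12$. Also $S_n/n\to0$ by Lemma~\ref{lem:growth}, and then the empirical mean of $XX'$ tends to $0$. Hence $\P(\Omega_*)=1$.

We have $\P(N'_{n_1}=1)\gtrsim n_1^{-1-c}$. On this event, $N_k'\prod_{i=n_1}^{k-1}(1+\frac{1+c}i)^{-1}$ is a nonnegative supermartingale started from $1$. With conditional probability at least $\frac12$, we thus have $N'_k\leq C(k/n_1)^{1+c}$ for all $k\geq n_1$. Choose $n_1$ so that $n_1^{1+c}$ is a large constant multiple of $n^c$, up to rounding. The event
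\[
\mathcal E_n=\{N_k'\leq k/8\text{ for }8\leq k\leq n\}
\]
then has probability $\gtrsim n^{-c}$.

On $\mathcal E_n$ we have $\E[S_n^2\mid S']\les n$. Moreover $\E[S_{k+1}^2\mid S']\leq(1+2a/k)\E[S_k^2\mid S']+1$ for all $k$. By Fatou's lemma, $\E[L^2\mid S']\les n^{1-2a}$ on $\mathcal E_n$. Consequently $\P(|L|\leq Cn^{1/2-a})\gtrsim n^{-c}$. Since $c<a-\frac12$, the density cannot be bounded near $0$.
\end{proof}

\end{document}
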